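# Coulomb branches for quaternionic representations: elliptic existence, rigidity, singularities and fusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Teleman constructed cohomological and K-theoretic Coulomb branches for quaternionic representations of a connected group. We extend his theorem, over ℂ, in four ways. We construct elliptic Coulomb branches and determine exactly when they exist. We prove that all three kinds are normal varieties with symplectic singularities. We identify Teleman's cohomological ring with that of Braverman, Dhillon, Finkelberg, Raskin and Travkin. Finally, we determine exactly when Teleman's fusion map is an isomorphism, and find that it is not one in general.

## 1. Introduction

We work over ℂ. Let $G$ be a connected reductive group of rank $d\ge1$, with maximal torus $T$, Weyl group $W$, character lattice $X$ and cocharacter lattice $Y$. Let $E$ be a symplectic (quaternionic) representation of $G$. Write its multiset of nonzero weights as $\Phi^+\sqcup-\Phi^+$, for any choice of the half $\Phi^+$. We call $E$ *polarized* if $E=V\oplus V^*$ for a $G$-module $V$.

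### 1.1. Previous results

For polarized $E$, Braverman, Finkelberg and Nakajima [BFN] constructed the Coulomb branch, and Bellamy [Bel] proved that it has symplectic singularities. Webster [W1] recently gave a uniform algebraic construction of the rational, K-theoretic and elliptic branches, again for polarized $E$.

For general $E$ there are two constructions.

* Teleman's main theorem [T, Theorem 1] gives commutative Poisson algebras $\mathcal R_3(G;E)$ and $\mathcal R_4(G;E)$, in homology and K-homology, once two topological obstructions are cancelled. They are free over their base rings: rationally for $\mathcal R_3$, and when $\pi_1G$ is torsion-free for $\mathcal R_4$. Their spectra $\mathcal C(G;E)$ carry an action of the Toda group scheme $\mathcal C(G;0)$, and there are *fusion maps*
$$\mathcal C(G;E)\times_{\mathcal C(G;0)}\mathcal C(G;E')\longrightarrow\mathcal C(G;E\oplus E').\tag{1.1}$$
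The left side means the affinized quotient of the fibre product by the Toda group scheme.

* The paper [BDFRT] constructs a cohomological ring $\mathcal A(G,E)$ and shows that it is a finitely generated normal domain. It assumes Witten's anomaly condition, whose numerical form is
$$\sum_{\nu\in\Phi^+}\nu(\alpha^\vee)\ \text{ is even for every root }\alpha.\tag{Wit}$$

Shen, Su and Xiong [SSX] describe $\mathcal A(G,E)$ algebraically in the special case of "separated cotangent type". Bielawski and Foscolo [BF] proposed a Hilbert scheme construction, which does not work for all gauge groups [W1].

The introduction of [T] leaves three problems open. It asks for the obstruction in the elliptic case. It says that $\mathcal R_3\otimes\mathbb C$ "ought to agree" with $\mathcal A(G,E)$. It also says that the maps (1.1) are "probably isomorphisms".

### 1.2. New results

Let $\mathbb G$ be $\mathbb G_a$, $\mathbb G_m$ or an elliptic curve. These are the *rational*, *K-theoretic* and *elliptic* cases. Put $\mathsf T=Y\otimes\mathbb G$. In §2 we define a *Coulomb datum*, which is essentially a suitably normalized action of $W$ on the Coulomb branch of $(T,E)$. To each datum we attach a sheaf of algebras $\mathcal B$ on $\mathsf T$ and a Coulomb branch $\mathcal C=(\operatorname{Spec}\mathcal B)/W$.

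An elliptic datum has a *level*: a $W$-invariant symmetric trilinear form $\kappa:Y^3\to\mathbb Q$. For $\lambda\in Y$, define the bilinear form
$$b_\lambda=\kappa(\lambda,\cdot,\cdot)-\tfrac12\sum_{\nu\in\Phi^+}|\nu(\lambda)|\,\nu\otimes\nu .$$
Call $\kappa$ *admissible* if:

* **(L1)** every $b_\lambda$ is integral, or equivalently $\kappa-\frac12\sum_{\nu\in\Phi^+}\nu^{\otimes3}$ is integral;
* **(L2)** $b_\lambda(\alpha^\vee,\alpha^\vee)$ is even whenever $\alpha\in2X$ is a root and $\alpha(\lambda)=0$.

**Theorem A (existence and rigidity).**

1. A rational Coulomb datum exists if and only if (Wit) holds. It is then unique up to isomorphism.
2. An elliptic Coulomb datum of level $\kappa$ exists if and only if $\kappa$ is admissible.
3. If $\pi_1G$ is torsion-free, an admissible level exists if and only if (Wit) holds.
4. Let $E$ be a half-spin representation of $\mathrm{Spin}_{12}$, and let $G$ be the image of $\mathrm{Spin}_{12}$ in $\mathrm{Sp}(E)$. Then no level is admissible, although both of Teleman's obstructions vanish.

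**Theorem B (singularities).** For every Coulomb datum, in each of the three cases, $\mathcal B$ is a locally free $\mathcal O_{\mathsf T}$-module and a locally finitely generated algebra. The branch $\mathcal C$ is a normal variety of dimension $2d$ with symplectic singularities.

In particular, $\mathcal C$ has rational Gorenstein singularities [Bea] and finitely many symplectic leaves [Ka].

**Theorem C (comparison).** The rings $\mathcal R_3(G;E)\otimes\mathbb C$ and $\mathcal A(G,E)$ are the coordinate rings of branches attached to Coulomb data. So is $\mathcal R_4(G;E)\otimes\mathbb C$ when $\pi_1G$ is torsion-free. Thus Theorem B applies to all of them. Moreover
$$\mathcal R_3(G;E)\otimes\mathbb C\cong\mathcal A(G,E)$$
as $\mathbb C[\mathfrak t]^W$-algebras, whenever both are defined.

**Theorem D (fusion).** For Teleman's rings in Theorem C, the map (1.1) is an isomorphism if and only if no root is proportional both to a nonzero weight of $E$ and to a nonzero weight of $E'$. For $G=\mathrm{SL}_2$ and $E=E'=\mathfrak g\oplus\mathfrak g$, its source in the rational case is not even of finite type.

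Theorem 8.1 gives the same criterion for all Coulomb data, including elliptic ones.

**Scope.** We do not treat integral forms or noncommutative deformations. As in [W1], the elliptic branch is defined algebraically and not through elliptic homology. Proposition 7.1 shows that our definition is forced by the usual formal properties of a homological construction. The results of [T] and [BDFRT] are used only for statements about those authors' own rings and obstructions.

**Sources of the methods.** Reduction to codimension one comes from [BFN, T, W1]. Closure under Demazure operators is used in [CL, W1]. The gallery argument of §3 adapts ideas of [GKV, W2], and our markings are modelled on [DG]. Comparing with the abelian theory to control singularities is Bellamy's idea [Bel]. Condition (L1) is a form of the Chern–Simons quantization condition of [IMS].

## 2. The construction

### 2.1. Walls

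Let $K=\mathbb C(\mathsf T)$. For $0\neq\nu\in X$, the kernel $D_\nu$ of $\nu:\mathsf T\to\mathbb G$ is a smooth divisor. Its components are called *walls*, and *root walls* if $\nu$ is a root. Each wall $D$ is a fibre of a primitive character $\omega_D$, unique up to sign.

For any prime divisor $D$ put
$$h_D(\lambda)=\tfrac12\sum_{\nu\in\Phi^+,\ D\subset D_\nu}|\nu(\lambda)|.$$
For a wall, $h_D=\frac12n_D|\omega_D|$ with an integer $n_D\ge0$. For other divisors $h_D=0$, and we set $n_D=0$.

For a root $\alpha$, let $\alpha^\perp\subset Y$ be its kernel. If $\alpha\notin2X$, then $\alpha$ is primitive and $D_\alpha$ is connected. If $\alpha=2\omega\in2X$, we call $\alpha$ *even*. Then
$$Y=\mathbb Z\alpha^\vee\oplus\alpha^\perp,\qquad \mathsf T=\mathbb G\times\mathsf T',$$
and the components of $D_\alpha$ are the $\{\zeta\}\times\mathsf T'$ with $2\zeta=0$. An even root is long in a factor of type $C_n$, $n\geq1$. Hence every root orthogonal to it is strongly orthogonal to it.

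For any root $\alpha$, the weights $\nu\notin\mathbb Q\alpha$ with $\nu(\alpha^\vee)\ne0$ fall into quadruples $\{\pm\nu,\pm s_\alpha\nu\}$. Let $\Psi_\alpha$ contain one member of each quadruple, with $\nu(\alpha^\vee)>0$. If $D$ is the identity component of $D_\alpha$, then
$$\sum_{\nu\in\Phi^+}|\nu(\alpha^\vee)|=n_D|\omega_D(\alpha^\vee)|+2\sum_{\nu\in\Psi_\alpha}\nu(\alpha^\vee).\tag{2.1}$$

### 2.2. Abelian algebras

An *abelian algebra* for $E$ is a commutative graded $\mathcal O_{\mathsf T}$-algebra $\mathcal L=\bigoplus_{\lambda\in Y}\mathcal L_\lambda$ with the following properties. Each $\mathcal L_\lambda$ is a line bundle, $\mathcal L_0=\mathcal O$, and the product $\mathcal L_\lambda\otimes\mathcal L_\mu\to\mathcal L_{\lambda+\mu}$ has divisor
$$\sum_D\big(h_D(\lambda)+h_D(\mu)-h_D(\lambda+\mu)\big)D .$$

Any multiplicative family of line bundles $(\mathcal P_\lambda)_{\lambda\in Y}$ gives an example:
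$$\mathcal L_\lambda=\mathcal P_\lambda\Big(-\sum_{\nu\in\Phi^+}\max(0,-\nu(\lambda))D_\nu\Big).\tag{2.2}$$
Two abelian algebras with $\mathcal L_\lambda\cong\mathcal L'_\lambda$ for all $\lambda$ are isomorphic: trivialize the multiplicative family $\mathcal L'_\lambda\otimes\mathcal L_\lambda^{-1}$ on a basis of $Y$. The group of graded automorphisms is $\operatorname{Hom}(Y,\mathcal O(\mathsf T)^\times)$.

Write $\mathcal K=\bigoplus K_\lambda\cong K[Y]$ for the generic stalk of $\mathcal L$. A subscript $D$ denotes the stalk at the generic point of $D$. For $0\ne f\in K_\lambda$, viewed as a rational section of $\mathcal L_\lambda$, put
$$v_D(f)=\operatorname{ord}_D(f)+h_D(\lambda).$$
Then $v_D(fg)=v_D(f)+v_D(g)$. The element $f$ generates $\mathcal L_{\lambda,D}$ exactly when $v_D(f)=h_D(\lambda)$. If in addition $h_D(\lambda)=0$, it is a unit of $\mathcal L_D$.

In the elliptic case, the theorem of the cube gives a $W$-equivariant homomorphism $b\mapsto L(b)$ from integral symmetric bilinear forms on $Y$ to $\operatorname{Pic}\mathsf T$, with $L(\nu\otimes\nu)=\nu^*\mathcal O([0])$. We say that $\mathcal L$ has *level* $\kappa$ if $[\mathcal L_\lambda]=L(b_\lambda)$ in $\operatorname{Pic}\mathsf T\otimes\mathbb Q$ for all $\lambda$.

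**Definition 2.1.** A *Coulomb datum* consists of the following.

1. An abelian algebra $\mathcal L$, which in the elliptic case has some level.
2. A *Weyl structure*. This is an action of $W$ on the algebra $\mathcal L$, covering its actions on $\mathsf T$ and $Y$, such that
$$s_\alpha\text{ acts trivially on }\mathcal L_\lambda|_{D_\alpha}\text{ for all roots }\alpha\text{ and all }\lambda\in\alpha^\perp.\tag{W}$$
3. *Markings*. For each even root $\alpha$ and each component $D$ of $D_\alpha$ with $n_D=0$, we are given a rational section $t_{\alpha,D}$ of $\mathcal L_{\alpha^\vee}|_D$ with $t_{\alpha,D}\,s_\alpha(t_{\alpha,D})=1$. We require $w(t_{\alpha,D})=t_{w\alpha,wD}$.

### 2.3. The sheaf $\mathcal B$

If $D$ is not a root wall, put $\mathcal B_D=\mathcal L_D$.

Now let $D\subset D_\alpha$ be a root wall. Write $s=s_\alpha$ and $O=\mathcal O_{\mathsf T,D}$. Choose a uniformizer $\pi$ with $s\pi=-\pi$, and put
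$$\partial=\pi^{-1}(1-s),\qquad P=\bigoplus_{\lambda\in\alpha^\perp}\mathcal L_{\lambda,D}.$$
We have $\partial(fg)=\partial(f)g+s(f)\partial(g)$. By (W) and averaging, $P$ is a Laurent polynomial ring over $O$ in $s$-invariant variables. In particular $\partial P\subset P$.

Choose $\mu\in Y$, a generator $r$ of $\mathcal L_{\mu,D}$, and an element $x$ as follows.

| Type | Condition | $\mu$ and $r$ | $x$ |
|---|---|---|---|
| I | $\alpha\notin2X$ | $\alpha(\mu)=1$ | $r$ |
| II | $\alpha\in2X$, $n_D>0$ | $\mu=\alpha^\vee$ | $r/\pi$ |
| III | $\alpha\in2X$, $n_D=0$ | $\mu=\alpha^\vee$, and $r$ lifts $t_{\alpha,D}$ | $(r-1)/\pi$ |

Let $\mathcal B_D$ be the smallest $\partial$-stable subring of $\mathcal K$ containing $\mathcal L_D$ and $x$. It is stable under $s=1-\pi\partial$. It does not depend on the choices, including the sign of $\alpha$. Hence $w\mathcal B_D=\mathcal B_{wD}$.

Define a $W$-equivariant quasi-coherent sheaf of algebras, and the *Coulomb branch*, by
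$$\mathcal B(U)=\bigcap_{D\cap U\ne\emptyset}\mathcal B_D,\qquad \mathcal C=(\operatorname{Spec}_{\mathsf T}\mathcal B)/W .$$

### 2.4. Leading terms

Fix a rational $W$-invariant inner product on $Y_{\mathbb R}$. Fix $\rho\in Y_{\mathbb R}$ with $\nu(\rho)\notin\mathbb Q$ for all $0\ne\nu\in X$, and call a root positive if $\alpha(\rho)>0$. Write $\lambda'\prec\lambda$ if $|\lambda'|<|\lambda|$, or if $|\lambda'|=|\lambda|$ and $(\rho,\lambda')>(\rho,\lambda)$. This well-orders $Y$, with least element $0$.

The *support* of $f\in\mathcal K$ is the set of degrees of its nonzero homogeneous components. The component of largest degree is its *leading term*. For $\alpha>0$ put
$$\ell_\alpha(\lambda)=\begin{cases}\alpha(\lambda)-1&\text{if }\alpha(\lambda)>0,\\ -\alpha(\lambda)&\text{if }\alpha(\lambda)\le0,\end{cases}\qquad\quad \mathcal M_\lambda=\mathcal L_\lambda\Big(\sum_{\alpha>0}\ell_\alpha(\lambda)D_\alpha\Big).$$

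Work over an affine open set or a local ring of $\mathsf T$. Call a family $(m_\lambda)_{\lambda\in Y}$ in $\mathcal K$ *standard* if the leading term of $m_\lambda$ has degree $\lambda$ and generates $\mathcal M_\lambda$. Induction on $\prec$ gives the following principle.

**(Tri)** Suppose that a submodule of $\mathcal K$ contains a standard family, and that all its leading terms lie in the $\mathcal M_\lambda$. Then the family is a basis of the submodule. In particular, an inclusion between two modules with standard bases is an equality.

**Lemma 2.2.** Let $D$ be a root wall and put $q=\partial x$. Then $n_D$ is even, the ring $P[q]$ is a polynomial ring, and $\mathcal B_D=P[q]\oplus P[q]x$. Moreover $\mathcal B_D$ has a standard basis, and
$$x\,s(x)=\begin{cases}u\pi^{n_D}&\text{in type I},\\ u\pi^{n_D-2}&\text{in type II},\\ q+c&\text{in type III},\end{cases}\tag{2.3}$$
with $u\in(P^s)^\times$ and $c\in O^s$.

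*Proof.* We have $r\,s(r)=u\pi^{n_D}$ for a homogeneous unit $u\in P$. The left side is $s$-invariant, and $su\equiv u \bmod\pi$ by (W). So $n_D$ is even and $su=u$. This gives (2.3) in types I and II.

In type III we have $q=(r+sr-2)/\pi^2$, and (2.3) holds with $c=(1-r\,sr)/\pi^2$. The numerator is invariant and vanishes on $D$, so $c\in O^s$.

Since $sx=x-\pi q$ and $\partial q=0$, the ring $P[x,q]$ is stable under $s$ and $\partial$. It contains $\mathcal L_D=P[r,sr]$, so it equals $\mathcal B_D$. The relation $x^2=\pi qx+x\,s(x)$ shows that it is spanned over $P$ by the elements $q^j$ and $xq^j$, $j\ge0$.

Take $\alpha>0$ and put $a=\alpha(\mu)\in\{1,2\}$. On a coset of $\mathbb Z\alpha^\vee$, the order $\prec$ compares $|\alpha(\lambda)|$, and in a tie the negative value of $\alpha$ is the larger. Therefore:

* $q^j$ has leading degree $j\,s\mu$, and its leading term has a pole of order $ja$;
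* $xq^j$ has leading degree $(j+1)\mu$, and its leading term has a pole of order $(j+1)a-1$.

Multiply these elements by generators of $\mathcal L_{\lambda,D}$, $\lambda\in\alpha^\perp$. The result is a standard family. It is linearly independent and spans $\mathcal B_D$. ∎

For every $D$ it follows that $\mathcal B_D\cap K=\mathcal O_{\mathsf T,D}$.

## 3. A standard basis over an open set

Call a wall *relevant* if it is a root wall or has $n_D>0$. There are finitely many relevant walls. Call an open set $U\subset\mathsf T$ *small* if it is affine and $W$-stable, all $\mathcal L_\lambda$ are trivial on it, and all relevant walls are principal on it. Only finitely many line bundles need to be trivialized, and this can be done near any finite $W$-orbit. So small sets cover $\mathsf T$.

Let $\Pi_\lambda$ be the convex hull of $W\lambda$.

**Theorem 3.1.** If $U$ is small, then $\mathcal B(U)$ has a standard basis $(m_\lambda)$ with $m_\lambda$ supported in $\Pi_\lambda$.

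In this section all prime divisors are understood to meet $U$. Consider the hyperplanes
$$\{\alpha=n\}\quad\text{and}\quad\{\omega_D=n+\tfrac12\}$$
in $Y_{\mathbb R}$, for roots $\alpha$, relevant walls $D$ and $n\in\mathbb Z$. This arrangement is invariant under the affine Weyl group.

Let $\eta$ lie off the arrangement. For relevant $D$, choose $\gamma\in Y$ with $|\omega_D(\gamma-\eta)|<\frac12$, and let $e_D^\eta\in K_\gamma$ be the inverse of a generator of $\mathcal L_{-\gamma,D}$. It is well defined up to a homogeneous unit of $\mathcal L_D$. For other $D$ put $e^\eta_D=1$. Define
$$M^\eta=\bigcap_De^\eta_D\,\mathcal B_D .$$

Suppose that $\eta'$ lies beyond $\eta$ on a ray from $0$, with corresponding choice $\gamma'$. Then $\omega_D(\gamma)$ lies between $0$ and $\omega_D(\gamma')$, so $h_D(\gamma')-h_D(\gamma)=h_D(\gamma-\gamma')$. Hence
$$e_D^\eta/e_D^{\eta'}\text{ generates }\mathcal L_{\gamma-\gamma',D},\qquad M^\eta\subset M^{\eta'}.\tag{3.1}$$

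**Lemma 3.2.** Suppose that a ray from $0$ crosses $H=\{\alpha=n\}$, $n>0$, at a point lying on no other hyperplane of the arrangement. Let $\eta,\eta'$ be points just before and just after the crossing, and let $\pi_\alpha$ be an equation of $D_\alpha$ on $U$. Then there is $g\in K_{n\alpha^\vee}$ with
$$\pi_\alpha^{-1}(1-g\,s_\alpha)M^\eta\subset M^{\eta'}.$$

*Proof.* Write $s=s_\alpha$, and let $\sigma(y)=sy+n\alpha^\vee$ be the reflection in $H$. The points $\sigma\eta$ and $\eta'$ lie in the same chamber. So if $\gamma$ is a valid choice for $(\eta,sD)$, then $\sigma\gamma$ is a valid choice for $(\eta',D)$. The inequalities
$$v_D(g)\ge v_D(e_D^{\eta'})-v_{sD}(e^\eta_{sD}),\qquad g\in K_{n\alpha^\vee},\tag{3.2}$$
therefore define a line bundle $\mathcal G$ on $U$ whose local generators attain equality. Every section $g$ of $\mathcal G$ satisfies $g\,s(e^\eta_{sD})\in e_D^{\eta'}\mathcal L_D$, and so $g\,s(M^\eta)\subset M^{\eta'}$. Together with (3.1), this gives the required inclusion at all $D\not\subset D_\alpha$.

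Let $D\subset D_\alpha$, and write $e=e^\eta_D$, $e'=e^{\eta'}_D$. For $f\in\mathcal B_D$,
$$(1-gs)(ef)=\big(e-g\,s(e)\big)f+\pi g\,s(e)\,\partial f .$$
So it suffices to arrange that
$$e-g\,s(e)\in\pi e'\mathcal B_D.\tag{3.3}$$
This condition depends only on $g$ modulo $\pi\mathcal G_D$. It has a solution $g_D\in\mathcal G_D$ in each of the three possible cases.

* (a) $n\in\alpha(Y)$. We may take $e'=e$, of degree $\gamma$ with $\alpha(\gamma)=n$. Put $g_D=e/s(e)$.
* (b) $\alpha$ is even, $n$ is odd and $n_D>0$. By (3.1), $e/e'\in s(r)\mathcal L_D\subset\pi\mathcal B_D$. Put $g_D=0$.
* (c) $\alpha$ is even, $n$ is odd and $n_D=0$. Here $e$ and $e'$ are units of $\mathcal L_D$, so we may replace both by $1$. Put $g_D=r^n$.

It remains to find a section of $\mathcal G$ restricting to $g_D|_D$ on each component $D$ of $D_\alpha$. These components are disjoint and $U$ is affine. So we need only show that the rational section $g_D|_D$ of $\mathcal G|_D$ is regular.

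This is clear in case (b). In cases (a) and (c) we have $g_D\,s(g_D)=1$ on $D$. Let $g_0$ generate $\mathcal G$ near a point $z\in D\cap U$. Every prime divisor $D'\ni z$ satisfies $v_{D'}(e^\eta_{D'})=v_{D'}(e^{\eta'}_{D'})$. Indeed, a jump can occur only at a wall parallel to $D$, such a wall through $z$ equals $D$, and there is no jump at $D$ in these two cases.

By (3.2), the function $g_0\,s(g_0)$ is therefore a unit at $z$. Write $g_D=fg_0$. Then $(f|_D)^2$ is a unit at $z$. Since $D$ is smooth, $f|_D$ is regular at $z$. ∎

*Proof of Theorem 3.1.* Fix $\lambda$. Put $\epsilon=\delta\rho$ with $\delta>0$ rational and sufficiently small, and put $\eta_1=\epsilon-\lambda$. No nonzero rational linear form vanishes at $\eta_1$. So no point of the segment $(0,\eta_1]$ lies on two hyperplanes of the arrangement.

Let $H_1,\dots,H_k$ be the root hyperplanes crossed by the segment, in order, with reflections $\sigma_i$. For each $\alpha>0$, exactly $\ell_\alpha(\lambda)$ of them are level sets of $\alpha$. Let $\Delta_i$ be the operator that Lemma 3.2 attaches to $H_i$, and let $r_\lambda$ generate $\mathcal L_\lambda$ on $U$.

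Near $0$ we have $M^\eta=\mathcal B(U)$, and at the endpoint $M^{\eta_1}=r_\lambda^{-1}\mathcal B(U)$. By (3.1) and Lemma 3.2,
$$m_\lambda:=r_\lambda\,\Delta_k\cdots\Delta_1(1)\in\mathcal B(U).$$

Expand this product. The term with no reflections has degree $\lambda$ and generates $\mathcal M_\lambda$. Every other term has degree
$$\lambda'=\lambda+\sigma_{i_j}\cdots\sigma_{i_1}(0),\qquad i_1<\dots<i_j,\quad j\geq1 .$$
Reflect the initial part of the segment successively in $H_{i_1},\dots,H_{i_j}$. This gives a broken line from $\lambda'-\lambda$ to $\eta_1$, parametrized by $[0,1]$. Its velocities lie in $W\eta_1$ and are not all equal. Consequently
$$\lambda'-\epsilon\in\Pi_{\lambda-\epsilon},\qquad|\lambda'-\epsilon|<|\lambda-\epsilon| .$$

The first relation puts the lattice point $\lambda'$ within $2|\epsilon|$ of $\Pi_\lambda$, hence in $\Pi_\lambda$ for small $\delta$. In particular $|\lambda'|\le|\lambda|$, and the second relation then gives $\lambda'\prec\lambda$.

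So $(m_\lambda)$ is a standard family. By Lemma 2.2, all leading terms of $\mathcal B(U)$ lie in the $\mathcal M_\lambda$. Now apply (Tri). ∎

## 4. Proof of Theorem B

Theorem 3.1 gives local freeness. Put $\widetilde{\mathcal C}=\operatorname{Spec}\mathcal B$.

### 4.1. Finite generation

Fix a point $z$ in a small open set $U$. For dominant $\lambda$, let $F_\lambda\subset\mathcal B(U)$ consist of the elements supported in $\Pi_\lambda$. It has the finite basis $\{m_{\lambda'}:\lambda'\in\Pi_\lambda\cap Y\}$. Put
$$\mathcal N_{\lambda'}=\mathcal L_{\lambda'}\Big(\sum_{\alpha>0}|\alpha(\lambda')|D_\alpha\Big).$$

The antidominant vertex of $\Pi_\lambda$ is its $\prec$-largest lattice point, and $\mathcal M=\mathcal N$ in that degree. Since $F_\lambda$ is $W$-stable, its components of degree $\lambda'$ form exactly $\mathcal N_{\lambda'}(U)$ for *every* vertex $\lambda'$.

Let $\overline F_\lambda$ be the image of $F_\lambda$ in $\bigoplus_{\lambda'\in W\lambda}\mathcal N_{\lambda'}(U)$. The kernel is spanned by elements $m_{\lambda'}$ with $|\lambda'|<|\lambda|$. The image has the triangular basis $\{m_{\lambda'}:\lambda'\in W\lambda\}$. So the determinant of its inclusion in the direct sum has divisor
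$$\sum_{\lambda'\in W\lambda}\ \sum_{\alpha>0,\ \alpha(\lambda')>0}D_\alpha .\tag{4.1}$$
This divisor depends only on the stabilizer of $\lambda$.

The weight hyperplanes cut the dominant chamber into finitely many closed rational cones. Choose a finite set of generators for the monoid of lattice points of each cone. For each generator $\gamma$, a generic linear combination gives $f_\gamma\in F_\gamma$ whose component at every vertex $\gamma'$ generates $\mathcal N_{\gamma'}$ at $z$. Shrink $U$ to an affine neighbourhood of $z$ on which all these components are generators.

Suppose that $\lambda$ and $\gamma$ lie in one cone, and that $\lambda$ and $\lambda+\gamma$ have the same stabilizer. We have $\Pi_\lambda+\Pi_\gamma=\Pi_{\lambda+\gamma}$, and each vertex of the sum decomposes uniquely. Also, each product $\mathcal N_{w\lambda}\otimes\mathcal N_{w\gamma}\to\mathcal N_{w(\lambda+\gamma)}$ is an isomorphism. So multiplication by $f_\gamma$ induces an isomorphism of the two ambient direct sums, and it sends $\overline F_\lambda$ into $\overline F_{\lambda+\gamma}$. By (4.1), the restricted map has unit determinant. Hence $f_\gamma\overline F_\lambda=\overline F_{\lambda+\gamma}$.

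Now write a dominant $\lambda$ as $\sum c_i\gamma_i$, with distinct generators $\gamma_i$ of one cone and $c_i\ge1$. Iterating gives
$$\overline F_\lambda=\Big(\prod_i f_{\gamma_i}^{c_i-1}\Big)\overline F_{\sum\gamma_i}.$$
By induction on $|\lambda|$, the finitely many modules $F_{\sum\gamma_i}$ generate $\mathcal B(U)$. Thus $\widetilde{\mathcal C}$ and $\mathcal C$ are varieties of dimension $2d$.

### 4.2. Normality

Put $A_D=\mathcal B_D^{\,s}$ for a root wall, and $A_D=\mathcal L_D$ otherwise. For $W$-stable affine $U$ we have $\mathcal B(U)^W=\mathcal K^W\cap\bigcap_DA_D$, where $D$ runs over the divisors meeting $U$. So it suffices to show that each $A_D$ is normal.

If $D$ is not a root wall, let $\pi$ be a uniformizer at $D$. Then $A_D$ is the hypersurface
$$rr'=\pi^{n_D}\tag{4.2}$$
over a Laurent polynomial ring over $\mathcal O_{\mathsf T,D}$. This is normal.

For a root wall put $p=x+sx$. By Lemma 2.2,
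$$A_D=P^s[p,q]\big/\big(p^2-\pi^2q^2-4x\,s(x)\big),\tag{4.3}$$
with $x\,s(x)$ given by (2.3). The ring $P^s[q]$ is a regular unique factorization domain in which $\pi^2$ is prime. In each type, the quadratic $\pi^2q^2+4x\,s(x)$ in $q$ has nonzero discriminant and content $1$ or $\pi^2$. So it is squarefree, and $A_D$ is normal.

### 4.3. The two-form

Choose dual bases $\lambda_i$ of $Y$ and $\xi_i$ of $X$. For $\xi\in X$, let $d\xi$ denote the pullback of a fixed nonzero invariant one-form on $\mathbb G$.

In the elliptic case write $\kappa=\sum c_j\chi_j^{\otimes3}$ with $c_j\in\mathbb Q$ and $0\ne\chi_j\in X$. In the other two cases take the empty sum. For $0\ne f\in K_\lambda$, the divisor $\sum_Dv_D(f)D$ is $\mathbb Q$-linearly equivalent to $\sum c_j\chi_j(\lambda)D_{\chi_j}$.

So for some $m\ge1$ there is a multiplicative family of nonzero elements $y^\lambda\in K_{m\lambda}$ such that
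$$v_D(y^\lambda)=0\quad\text{unless }D\text{ is a wall and }\omega_D(\lambda)\ne0.\tag{4.4}$$
Replace $y^\lambda$ by $\prod_ww(y^{w^{-1}\lambda})$, and $m$ by $m|W|$. This preserves (4.4) and makes the family $W$-equivariant. Then
$$\Omega=\frac1m\sum_id\xi_i\wedge d\log y^{\lambda_i}$$
is a closed $W$-invariant rational two-form on $\widetilde{\mathcal C}$. It descends to $\mathcal C$.

*The form $\Omega$ is regular on any smooth variety $Z'$ mapping birationally to $\widetilde{\mathcal C}$.* Let $\Gamma\subset Z'$ be a prime divisor with local equation $u$. Define $\chi\in X$ by $\chi(\lambda)=\operatorname{ord}_\Gamma y^\lambda$. At the generic point of $\Gamma$,
$$m\Omega=d\chi\wedge du/u+\text{(a regular form)}.$$

Let $z\in\mathsf T$ be the image of that generic point. Suppose that $\omega_D(\lambda)=0$ for all walls $D\ni z$. By (4.4), both $y^{\lambda}$ and $y^{-\lambda}$ are regular sections of $\mathcal L$ near $z$. So $\chi(\lambda)=0$.

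Thus $\chi$ lies in the rational span of the $\omega_D$ with $D\ni z$. These characters are constant on $\Gamma$. Hence $d\chi$ restricts to zero on $\Gamma$, and $d\chi\wedge du/u$ is regular.

Any resolution of $\mathcal C$ receives a proper, surjective, generically finite map from such a $Z'$. Taking the trace shows that $\Omega$ is regular on the resolution, and in particular on the smooth locus $\mathcal C_{\rm reg}$.

### 4.4. Nondegeneracy

Up to a nonzero constant,
$$\Omega^d=d\xi_1\wedge\dots\wedge d\xi_d\wedge d\log z_1\wedge\dots\wedge d\log z_d$$
for any nonzero homogeneous $z_i\in\mathcal K$ whose degrees form a basis of $Y$.

On the hypersurface (4.2), this is a nowhere vanishing volume form of the coefficient ring wedged with $dr/r$.

For (4.3), note that $r\,s(r)\in P$. In all three types this gives $dq=(p/\pi)\,d\log r$ modulo differentials of $P$. Also, $\pi\,d\xi_1\wedge\dots\wedge d\xi_d$ generates the top forms of $O^s$. So $\Omega^d$ is a nowhere vanishing volume form of $P^s$ wedged with $dq/p$.

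In both cases $\Omega^d$ is the Poincaré residue form of the hypersurface. It therefore vanishes nowhere on the regular locus of $\operatorname{Spec}A_D$.

Let $\Gamma$ be a prime divisor of $\mathcal C$, and choose a prime divisor of $\widetilde{\mathcal C}$ above it. By flatness, the generic point of the latter maps to a point of codimension at most one in $\mathsf T$. So it lies in some $\operatorname{Spec}\mathcal B_D$. Its image in $\operatorname{Spec}A_D$ has codimension one, and hence is a regular point. The pullback of $\Omega^d$ does not vanish there, so $\Omega^d$ does not vanish along $\Gamma$.

Thus $\Omega$ is symplectic on $\mathcal C_{\rm reg}$. This proves Theorem B. ∎

## 5. Existence and rigidity

We prove parts (1) and (2) of Theorem A. The following observation is used here and in §6.

**Lemma 5.1.** In a symplectic representation of $\mathrm{SL}_2\times\mathrm{SL}_2$, the number of weights $(a,b)$ with $a,b$ both positive and odd is even.

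*Proof.* These weights occur only in irreducible constituents whose two highest weights are odd. Such constituents are orthogonal, so they occur with even multiplicity. ∎

### 5.1. Rational Weyl structures

By Lemma 2.2 and (2.1), condition (Wit) is necessary. Assume now that it holds.

Then $n_D$ is even on every root wall $D=D_\alpha$. For even $\alpha$ this follows from (2.1). For primitive $\alpha$, the space $\bigoplus_{k\in\mathbb Z}E_{k\alpha}$ is a symplectic $\mathrm{SL}_2$-module with only orthogonal constituents, so all its multiplicities are even.

The abelian algebra is unique up to isomorphism. Each $\mathcal L_\lambda$ has a generator $r_\lambda$, unique up to a scalar. Every $w\in W$ lifts to $\mathcal L$, and its lifts form a torsor under $T^\vee=\operatorname{Hom}(Y,\mathbb C^\times)$. Call a lift of $s=s_\alpha$ *normalized* if it fixes $r_\lambda$ for all $\lambda\in\alpha^\perp$. This is condition (W) for the root $\alpha$.

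**Step 1: normalized lifts exist and are involutions.** For $\lambda,\lambda'\in\alpha^\perp$, write $r_\lambda r_{\lambda'}=fr_{\lambda+\lambda'}$. The divisor of $f$ is $s$-stable and does not contain $D$, so $sf=f$. Hence any lift of $s$ acts on these $r_\lambda$ through a character of $\alpha^\perp$. Extending that character to $Y$, we can correct the lift to a normalized one, $\tilde s$.

With $\mu$ as in §2.3, write $\tilde s^2r_\mu=cr_\mu$ and $r_\mu\,\tilde s(r_\mu)=fr_{\mu+s\mu}$. Applying $\tilde s$ gives $sf=cf$. Since $f$ vanishes to the even order $n_D$ on $D$, we get $c=1$. Thus $\tilde s^2=1$.

**Step 2: all choices for the simple reflections are conjugate.** Two normalized lifts of $s_\alpha$ differ by a character $\lambda\mapsto c^{\alpha(\lambda)}$. Conjugation by $\theta\in T^\vee$ changes the lift by such a character, with $c=\theta(\alpha^\vee)^{\pm1}$. The simple coroots are linearly independent, so the values of $\theta$ on them can be prescribed arbitrarily.

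In particular, a Weyl structure is unique up to isomorphism if it exists.

**Step 3: the braid relations hold.** By Step 2, it suffices to construct one Weyl structure for each Levi subgroup $L$ of semisimple rank two. Write $E|_L=V\oplus V^*\oplus E_1$, with $E_1$ a sum of irreducible symplectic modules. Degreewise tensor products of Weyl structures are Weyl structures, so we may treat the two parts separately.

For $V\oplus V^*$, use (2.2) with $\Phi^+$ the nonzero weights of $V$, with $\mathcal P_\lambda$ trivial, and with the obvious action.

The connected centre of $L$ acts trivially on $E_1$. Weyl structures pull back from the quotient by it, so we may assume that $L$ is semisimple. If $E_1\neq0$, then $L$ is $\mathrm{SL}_2\times\mathrm{SL}_2$, $\mathrm{SL}_2\times\mathrm{PGL}_2$ or $\mathrm{Sp}_4$. The other semisimple groups of rank two have no irreducible symplectic module.

In these three cases $Y=\mathbb Ze_1\oplus\mathbb Ze_2$, and the two sign changes are root reflections. Their normalized lifts commute. Indeed, the first lift fixes $r_{\pm e_2}$ and the second interchanges the lines $\mathbb Cr_{\pm e_2}$. So their commutator, which lies in $T^\vee$, is trivial on $e_2$. Likewise it is trivial on $e_1$.

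This settles the two product groups. For $\mathrm{Sp}_4$, let $\tilde s_1$ be a normalized lift of the transposition and $\tilde s_2$ a normalized lift of a sign change. Then $\tilde s_1\tilde s_2\tilde s_1$ is a normalized lift of the other sign change. It commutes with $\tilde s_2$, so $(\tilde s_1\tilde s_2)^4=1$.

Normalized lifts of the simple reflections therefore generate an action of $W$. Condition (W) holds for all roots by conjugation.

### 5.2. Elliptic Weyl structures

**Necessity.** Suppose that a datum of level $\kappa$ exists. On $H_1(\mathsf T,\mathbb Z)=Y\otimes H_1(\mathbb G,\mathbb Z)$, the class $c_1(\mathcal L_\lambda)$ is the tensor product of $b_\lambda$ with the intersection form. Its integrality gives (L1).

Let $\alpha$ be even and $\lambda\in\alpha^\perp$. The restriction of $\mathcal L_\lambda$ to $\mathbb G\times\{0\}$ has degree $b_\lambda(\alpha^\vee,\alpha^\vee)$. By (W), the involution $s_\alpha$ acts trivially on its fibres at the four fixed points. So it descends to $\mathbb G/\pm1$ and has even degree. This is (L2).

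**Sufficiency.** Let $\kappa$ be admissible. Invariance gives $\kappa(\alpha^\vee,\alpha^\vee,\alpha^\vee)=0$, so (L1) implies (Wit). Put $k=\kappa-\frac12\sum_{\nu\in\Phi^+}\nu^{\otimes3}$ and take $\mathcal P_\lambda=L(k(\lambda,\cdot,\cdot))$ in (2.2). Then $\mathcal L_\lambda\cong L(b_\lambda)$. Since $b_{w\lambda}=wb_\lambda$, every $w$ lifts to $\mathcal L$. Global units are constant, so the lifts again form a $T^\vee$-torsor.

Give $\bigoplus_\lambda\mathcal L_\lambda|_0\otimes\mathcal O_{\operatorname{Lie}\mathsf T}$ the product defined by the lowest-order terms at $0$ of the product of $\mathcal L$. This is the rational abelian algebra. Lifts of $w$ to $\mathcal L$ induce lifts to it, compatibly with composition. This is a map of $T^\vee$-torsors, hence a bijection.

So §5.1 gives an action of $W$ on $\mathcal L$ in which $s_\alpha$ acts trivially on $\mathcal L_\lambda|_0$ for $\lambda\in\alpha^\perp$. On each component of $D_\alpha$, the involution $s_\alpha$ acts on $\mathcal L_\lambda$ by a constant sign. This proves (W) when $\alpha$ is primitive.

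When $\alpha$ is even, $\mathcal L_\lambda$ restricts on $\mathbb G\times\{0\}$ to $\mathcal O(n[0])$, with $n$ even by (L2). This bundle is pulled back from $\mathbb G/\pm1$. So any lift of the involution acts by the same sign at all four fixed points. That sign is $+1$, and (W) follows.

### 5.3. Markings

We treat the rational and elliptic cases together. Let $\alpha=2\omega$ be even, and let $D=\{\zeta\}\times\mathsf T'$ have $n_D=0$. The divisor of the product $\mathcal L_{\alpha^\vee}\otimes\mathcal L_{-\alpha^\vee}\to\mathcal O$ restricts on $D$ to $2\Theta$, where
$$\Theta=\sum_{\nu\in\Psi_\alpha}\nu(\alpha^\vee)\,D_\nu|_D .$$

**Existence of a marking.** We claim that $\mathcal L_{\alpha^\vee}|_D\cong\mathcal O_D(-\Theta)$. This is automatic in the rational case. In the elliptic case we must show that $L(b')|_D$ is trivial, where
$$b'=b_{\alpha^\vee}+\sum_{\nu\in\Psi_\alpha}\nu(\alpha^\vee)\,\nu\otimes\nu .$$
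For $\lambda,\lambda'\in\alpha^\perp$, invariance under $s_\alpha$ gives $b'(\lambda,\lambda')=\kappa(\alpha^\vee,\lambda,\lambda')=0$. Furthermore,
$$b'(\alpha^\vee,\lambda)=\kappa(\alpha^\vee,\alpha^\vee,\lambda)+\sum_{\nu\in\Psi_\alpha}\nu(\alpha^\vee)^2\nu(\lambda)\equiv b_\lambda(\alpha^\vee,\alpha^\vee)\pmod2.\tag{5.1}$$
This is even by (L2). So for some $n\in\mathbb Z$ and $\chi\in X$,
$$b'=n\,\omega^{\otimes2}+(\chi+\omega)^{\otimes2}-(\chi-\omega)^{\otimes2}.$$
On $D$, the map $\omega$ is constant and $\chi+\omega=\chi-\omega$. The claim follows.

Take a rational section $t$ of $\mathcal L_{\alpha^\vee}|_D$ with divisor $-\Theta$. Then $t\,s_\alpha(t)$ is constant, and we rescale $t$ to make it $1$. Such a section is unique up to sign.

**Equivariance.** We must show that $t$ is fixed by the stabilizer of $\alpha$ in $W$. That group is generated by the reflections $s_\beta$ with $\beta$ orthogonal to $\alpha$. Each of these preserves $D$ and sends $t$ to $\pm t$.

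Let $Z\subset D$ be the product of $\{\zeta\}$ with the identity component of $\ker\beta\subset\mathsf T'$. By (W), $s_\beta$ acts trivially on $\mathcal L_{\alpha^\vee}|_Z$. It acts by $-1$ on the normal direction to $Z$ in $D$. So $s_\beta t=(-1)^{N}t$, where $N$ is the multiplicity of $Z$ in $\Theta$. Explicitly, $N=\sum\nu(\alpha^\vee)$, summed over the weights with
$$\nu\in\mathbb Q\alpha+\mathbb Q\beta,\qquad\nu(\alpha^\vee)>0,\qquad\nu(\beta^\vee)>0,\qquad\nu(\alpha^\vee)\zeta=0 .$$

If $\zeta\ne0$, every summand is even. If $\zeta=0$, consider the symplectic $\mathrm{SL}_2\times\mathrm{SL}_2$-module $\bigoplus_{\nu\in\mathbb Q\alpha+\mathbb Q\beta}E_\nu$. It has no weight with $\nu(\alpha^\vee)$ odd and $\nu(\beta^\vee)$ even. Otherwise $\omega$ would be a weight, contradicting $n_D=0$. So $N$ is even by Lemma 5.1.

We can therefore choose a marking for one pair $(\alpha,D)$ in each $W$-orbit and transport it by $W$. This completes the existence statements.

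**Uniqueness in the rational case.** For a fixed Weyl structure, two systems of markings differ by one sign for each $W$-orbit of even roots. Given such an orbit, put
$$\theta(\lambda)=(-1)^{\sum\alpha(\lambda)/2},$$
with the sum over its positive roots. The character $\theta$ is $W$-invariant, so it preserves the Weyl structure. Distinct positive even roots are orthogonal, so $\theta$ changes the markings of this orbit and no others.

Together with Step 2, this proves uniqueness. Parts (1) and (2) of Theorem A follow. ∎

## 6. Admissible levels

### 6.1. Proof of Theorem A(3)

We saw that (L1) implies (Wit). Conversely, assume (Wit), and assume that $Y/Q$ is free, where $Q$ is the coroot lattice. Put
$$I=\sum_{\nu\in\Phi^+}\nu^{\otimes2},\qquad\tau=\sum_{\nu\in\Phi^+}\nu^{\otimes3}\bmod2 .$$
Both forms are $W$-invariant and independent of $\Phi^+$.

**Step 1: we may assume that $4$ divides $I(\alpha^\vee,\alpha^\vee)$ for all roots.** It suffices to treat the long roots of each simple factor. By (Wit), these numbers are even.

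The module $V\oplus V^*$ has the admissible level $\frac12\sum\nu^{\otimes3}$, summed over the weights of $V$. Conditions (L1) and (L2) are additive. So adding $V\oplus V^*$ to $E$ does not affect whether an admissible level exists.

For a factor of type $A$ or $C$, its standard representation extends to a $G$-module $V$ on which the other simple factors act trivially, because $Y/Q$ is free. Adding $V\oplus V^*$ changes $I(\alpha^\vee,\alpha^\vee)$ by $2$ on the long roots of that factor.

Every other factor contains a subgroup of type $B_3$, $D_4$ or $G_2$ containing a long root subgroup. All representations of these groups are orthogonal. So $E$ restricts to $V\oplus V$ with $V$ orthogonal, and $I(\alpha^\vee,\alpha^\vee)=2\sum\nu(\alpha^\vee)^2$, summed over the weights of $V$ with $\nu(\alpha^\vee)>0$. The sum is even, since even-dimensional irreducible $\mathrm{SL}_2$-modules occur in $V$ with even multiplicity.

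**Step 2: vanishing properties of $\tau$.** Since $I(\alpha^\vee,y)=\frac12I(\alpha^\vee,\alpha^\vee)\alpha(y)$, we now have
$$\tau(\alpha^\vee,\alpha^\vee,y)=\tau(\alpha^\vee,y,y)=0.\tag{6.1}$$
Pairing $\nu$ with $-s_\alpha\nu$ gives
$$\tau(\alpha^\vee,\alpha^\perp,\alpha^\perp)=0.\tag{6.2}$$

Let $\alpha,\beta$ be strongly orthogonal, and let $\Sigma$ be the multiset of weights that are positive and odd on both $\alpha^\vee$ and $\beta^\vee$. By Lemma 5.1,
$$\tau(\alpha^\vee,\beta^\vee,\cdot)\equiv\sum_{\nu\in\Sigma}(\nu-s_\alpha\nu)\equiv|\Sigma|\,\alpha\equiv0.\tag{6.3}$$
Among any three simple roots, two are equal or strongly orthogonal. So $\tau$ vanishes on $Q^3$.

**Step 3: a linear form for each simple factor.** For the $i$-th factor we find $\phi_i\in\operatorname{Hom}(Y/Q,\mathbb Z)$ such that its long roots satisfy
$$\tau(\alpha^\vee,\cdot,\cdot)\equiv\alpha\otimes\phi_i+\phi_i\otimes\alpha\pmod 2.\tag{6.4}$$
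By invariance it is enough to treat one long root $\alpha$.

Suppose that $\alpha$ is primitive. Choose $y_0\in Y$ with $\alpha(y_0)=1$. Unless the factor has type $C_n$ ($n\ge1$), we can and do take $y_0\in Q$. The form $\tau(\alpha^\vee,y_0,\cdot)$ vanishes on $Q$. This is clear if $y_0\in Q$. In type $C_n$ it follows from (6.1) and (6.3), because $Q$ is spanned by $\alpha^\vee$ and the coroots of roots strongly orthogonal to $\alpha$.

Let $\phi_i$ be an integral lift of this form on the free group $Y/Q$. Since $Y=\mathbb Zy_0\oplus\alpha^\perp$, equation (6.4) follows from (6.1) and (6.2).

Suppose that $\alpha$ is even. By (6.1) and (6.2), both sides of (6.4) vanish for any $\phi_i$. Consider the form
$$\lambda\mapsto\sum_{\nu\in\Psi_\alpha}\nu(\alpha^\vee)^2\nu(\lambda)\bmod2,\qquad\lambda\in\alpha^\perp.\tag{6.5}$$
By Lemma 5.1 it vanishes on the coroots in $\alpha^\perp$, and these span $Q\cap\alpha^\perp$. So it factors through $\alpha^\perp/(Q\cap\alpha^\perp)=Y/Q$. Let $\phi_i$ be an integral lift.

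**Step 4: the level.** Let $I_i$ be the invariant rational bilinear form supported on the $i$-th factor, normalized by $I_i(\alpha^\vee,\cdot)=\alpha$ for its long roots. Put
$$\kappa_1(a,b,c)=\tfrac12\sum_i\big(\phi_i(a)I_i(b,c)+\phi_i(b)I_i(a,c)+\phi_i(c)I_i(a,b)\big).$$

The coroots of the long roots span $Q$. By (6.4), the form $\kappa_1-\frac12\sum_{\nu\in\Phi^+}\nu^{\otimes3}$ is therefore integral on $Q\times Y\times Y$. Modulo $\mathbb Z$ it comes from the free group $Y/Q$. So it is congruent to a rational symmetric form $\kappa_0$ pulled back from $Y/Q$.

The level $\kappa=\kappa_1-\kappa_0$ satisfies (L1). For an even root $\alpha$ of the $i$-th factor and $\lambda\in\alpha^\perp$, we have $\kappa(\alpha^\vee,\alpha^\vee,\lambda)=\phi_i(\lambda)$. So (L2) follows from (5.1) and (6.5). ∎

### 6.2. Proof of Theorem A(4)

Here $-1\in W$, so the only level is $\kappa=0$. Take the weights of $E$ to be $\frac12(\pm1,\dots,\pm1)$ with an odd number of minus signs. The vector $\lambda=\frac12(1,\dots,1)$ pairs with them to give $1$, $0$ or $-1$, so $\lambda\in Y$.

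The weights with value $1$ are $\nu_i=\frac12(1,\dots,1)-e_i$, for $1\le i\le 6$. Thus $b_\lambda=-\frac12\sum_i\nu_i\otimes\nu_i$, and
$$b_\lambda(e_1-e_2,\ e_2-e_3)=\tfrac12 .$$
So (L1) fails.

On the other hand, both of Teleman's obstructions vanish for connected groups without symplectic factors [T, §4, Theorem "Primary and Secondary obstructions", (iii)]. ∎

## 7. Comparison with the geometric constructions

The following characterization holds in all three cases.

**Proposition 7.1.** Let $\mathcal L$ be an abelian algebra with an action of $W$ covering its actions on $\mathsf T$ and $Y$. Let $\mathcal B'$ be a $W$-stable quasi-coherent sheaf of algebras with $\mathcal L\subset\mathcal B'\subset\mathcal K$. Assume:

1. $\mathcal B'$ locally has a standard basis;
2. $\mathcal B'_D$ is $\partial$-stable for every root wall $D$;
3. for every even root $\alpha$ and every component $D$ of $D_\alpha$, the ring $\mathcal B'_D$ contains an element $(r-c)/\pi$, where $r$ generates $\mathcal L_{\alpha^\vee,D}$ and $c\in K$.

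Then the action satisfies (W), and $\mathcal B'=\mathcal B$ for a unique system of markings.

*Proof.* Fix a root wall $D\subset D_\alpha$. By (1), $\mathcal B'_D\cap K=O$.

If (W) failed at $D$, some $\mathcal L_{\lambda,D}$ with $\lambda\in\alpha^\perp$ would have a generator $f$ with $sf=-f$. This $f$ is a unit, so $f^{-1}\partial f=2/\pi$ would lie in $\mathcal B'_D$. This is impossible.

Let $\alpha$ be even, and take $x'=(r-c)/\pi$ as in (3). Then $c=r-\pi x'$ lies in $O$. Changing $x'$ by an element of $O$, we may assume that $sc=c$. A direct calculation gives
$$x'\,s(x')-c\,\partial x'=\big(c^2-r\,s(r)\big)/\pi^2 .$$
This lies in $\mathcal B'_D\cap K=O$. Hence $c^2=r\,s(r)$ on $D$.

If $n_D>0$, then $c$ vanishes on $D$, and so $r/\pi\in\mathcal B'_D$. If $n_D=0$, then $t=r/c$ restricts to a marking, and $(t-1)/\pi\in\mathcal B'_D$. The opposite marking cannot also have this property, since $2/\pi\notin\mathcal B'_D$. So these markings are uniquely determined by $\mathcal B'$, and hence are $W$-equivariant.

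Now (2) gives $\mathcal B_D\subset\mathcal B'_D$ for every $D$, and (Tri) gives equality. Being locally free, $\mathcal B'$ is the intersection of its stalks in codimension one. So $\mathcal B'=\mathcal B$. ∎

### Proof of Theorem C

Let $\mathcal R$ be one of the three rings, and put $S=\mathcal O(\mathsf T)$. In each case $S$ is free over $S^W$. By construction, $\mathcal R=h^G(\mathrm{Gr}_G;\mathcal H)$, where $\mathrm{Gr}_G$ is the affine Grassmannian.

In [T], $h$ is equivariant homology or K-homology with coefficients in a constructible system $\mathcal H$. In [BDFRT], $h$ is the equivariant cohomology of a complex $\mathcal H$. On locally closed subsets we use, respectively, the Borel–Moore groups or the $!$-restriction of $\mathcal H$.

We use two facts about these constructions. See [T, Theorem 1 and the following remark, and §§4, 6, 7] and [BDFRT, §§2, 4].

* **(G1)** $\mathcal R$ is a commutative $S^W$-algebra. The coefficient system $\mathcal H$ is $G$-equivariant, and it restricts to a shifted rank one local system on each $G[[z]]$-orbit.
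* **(G2)** The $T$-equivariant group of the fixed point set $Y\subset\mathrm{Gr}_G$ is the Coulomb branch algebra of $(T,E)$. Its pushforward to $h^T(\mathrm{Gr}_G;\mathcal H)=S\otimes_{S^W}\mathcal R$ is a ring homomorphism.

By the explicit formulas of [BFN, §4] and [T, §6], the algebra of $(T,E)$ is an abelian algebra $\mathcal L$ in our sense. Put $\mathcal B'=S\otimes_{S^W}\mathcal R$. The normalizer of $T$ gives compatible actions of $W$ on $\mathcal L$ and $\mathcal B'$. On $\mathcal B'$ this is the action on the factor $S$, so hypothesis (2) of Proposition 7.1 holds.

To check the other hypotheses, let $Z\subset\mathrm{Gr}_G$ be a closed $T$-stable subvariety with $h^T(Z)$ to be computed. Suppose that $C\subset Z$ is an open cell, isomorphic to a $T$-module with unique fixed point $\lambda$, and contained in one $G[[z]]$-orbit. Suppose inductively that $h^T(Z\setminus C)$ is free over $S$.

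By (G1) and the Thom isomorphism, $h^T(C)$ is free of rank one, and $\mathcal L_\lambda\to h^T(C)$ is multiplication by the Euler class of $C$. The boundary map $h^T(C)\to h^T(Z\setminus C)$ kills the image of $\mathcal L_\lambda$. Its target is torsion-free, so it is zero. Thus $h^T(Z)$ is free, with one new basis element. After localization, the degree $\lambda$ component of this element is a generator of $\mathcal L_\lambda$ divided by that Euler class.

Apply this to the Iwahori cells, for the alcove containing a small positive multiple $\epsilon$ of $\rho$. The cell through $\lambda$ has one tangent weight $\pm\alpha$ for each hyperplane $\{\alpha=n\}$ strictly separating $\lambda$ from $\epsilon$. So its Euler class has divisor $\sum_{\alpha>0}\ell_\alpha(\lambda)D_\alpha$.

The closure order on cells is generated by reflections in such separating hyperplanes. These reflections decrease the distance to $\epsilon$, so the closure order is compatible with $\prec$. Hence $\mathcal B'$ embeds in $\mathcal K$ and has a standard basis. This is hypothesis (1).

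Next apply the argument to the $T$-stable projective line joining $0$ and $\alpha^\vee$. The complement of $0$ in it is a cell of weight $\pm\alpha$ inside the orbit of $\alpha^\vee$. This gives hypothesis (3).

By Proposition 7.1,
$$S\otimes_{S^W}\mathcal R=\mathcal B(\mathsf T),\qquad\mathcal R=\mathcal B(\mathsf T)^W\tag{7.1}$$
for some Coulomb datum. In the rational case that datum is unique up to isomorphism by Theorem A(1). This gives the isomorphism between the two cohomological rings. ∎

## 8. Fusion

Take Coulomb data for $E$ and $E'$, and distinguish the objects attached to $E'$ by a prime. Their *product* is the datum for $E\oplus E'$ with $\mathcal L''_\lambda=\mathcal L_\lambda\otimes\mathcal L'_\lambda$, the diagonal action of $W$, and markings $t\otimes t'$. In the elliptic case the levels add.

The algebra $\mathcal K''=\bigoplus K_\lambda\otimes K'_\lambda$ is the algebra of invariants of the antidiagonal $T^\vee$ in $\mathcal K\otimes_K\mathcal K'$. Put
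$$\mathcal J=\mathcal K''\cap(\mathcal B\otimes_{\mathcal O}\mathcal B').$$

**Theorem 8.1.** In all three cases, $\mathcal B''\subset\mathcal J$. Equality holds if and only if no root is proportional both to a nonzero weight of $E$ and to a nonzero weight of $E'$.

*Proof.* By considering the identity components of the $D_\alpha$, we see that the condition says exactly that no root wall has both $n_D>0$ and $n'_D>0$.

*The inclusion.* Since $\mathcal B\otimes\mathcal B'$ is locally free, we may check this at each prime divisor $D$. Only root walls need an argument. There the ring $\mathcal B_D\otimes\mathcal B'_D$ contains $\mathcal L''_D$, and it is $\partial$-stable by the Leibniz rule. It also contains $x''$, which equals:

* $x\otimes x'$ in type I;
* $x\otimes r'$ or $r\otimes x'$ in type II;
* $x\otimes r'+1\otimes x'$ in type III.

So it contains $\mathcal B''_D$.

*Equality when the condition holds.* Fix $D$. After exchanging $E$ and $E'$ if necessary, either $D$ is not a root wall or $n'_D=0$. In both cases
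$$\mathcal B'_D\cap K'_\lambda=\mathcal L'_{\lambda,D}.$$
In the first case this is the definition. In the second, $\mathcal L'_{\lambda,D}$ is generated by a unit, and $\mathcal B'_D\cap K=O$.

Let $f\in\mathcal J_D$ have leading degree $\lambda$. Write $f=\sum_\gamma m_\gamma\otimes c_\gamma$, with $(m_\gamma)$ a standard basis of $\mathcal B_D$ and $c_\gamma\in\mathcal B'_D$. Comparing degrees in the first factor shows that the leading term of $f$ is the leading term of $m_\lambda$ tensored with $c_\lambda$. Since $f\in\mathcal K''$, this forces $c_\lambda\in K'_\lambda$. Hence $c_\lambda\in\mathcal L'_{\lambda,D}$.

So all leading terms of $\mathcal J$ lie in the $\mathcal M''_\lambda$. By (Tri), $\mathcal J=\mathcal B''$.

*Strict inclusion when the condition fails.* Let $D\subset D_\alpha$, $\alpha>0$, have $n_D,n'_D>0$. Let $f$ generate $\mathcal L_{\alpha^\vee,D}$. We claim that $f/\pi\in\mathcal B_D$.

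In type II this is the definition. In type I, the element $x^2=\pi qx+u\pi^{n_D}$ is divisible by $\pi$ in $\mathcal B_D$. It differs from $f$ by a unit of $P$, because $2\mu-\alpha^\vee\in\alpha^\perp$.

The same holds for a generator $f'$ of $\mathcal L'_{\alpha^\vee,D}$. Thus $(f\otimes f')/\pi^2\in\mathcal J_D$. Since $\ell_\alpha(\alpha^\vee)=1$, this homogeneous element does not lie in $\mathcal M''_{\alpha^\vee,D}$. So it does not lie in $\mathcal B''_D$. ∎

### Proof of Theorem D

The functions on the source of (1.1) are the invariants of the antidiagonal Toda action in $\mathcal R(G;E)\otimes_{S^W}\mathcal R(G;E')$. All the modules involved are flat over $S^W$, so invariance can be tested at the generic point of the base.

After the faithfully flat base change to $S$, the Toda group scheme is generically $T^\vee$, acting through the $Y$-gradings. By (7.1), the ring of invariants therefore becomes $\mathcal J(\mathsf T)$.

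At the torus fixed points, Teleman's multiplication of coefficient systems identifies the abelian algebra of $E\oplus E'$ with $\mathcal L''$. So the map (1.1) becomes the inclusion
$$S\otimes_{S^W}\mathcal R(G;E\oplus E')\subset\mathcal J(\mathsf T)$$
inside $\mathcal K''$. The left side has a standard basis by §7. By (Tri), equality holds exactly when all leading terms of $\mathcal J$ lie in the $\mathcal M''_\lambda$, that is, when $\mathcal J=\mathcal B''$. Theorem 8.1 now gives the criterion.

Finally, take $G=\mathrm{SL}_2$ and $E=E'=\mathfrak g\oplus\mathfrak g$ in the rational case. Then $\mathcal K=\mathbb C(\pi)[z^{\pm1}]$, with $s(\pi,z)=(-\pi,z^{-1})$, and
$$r=\pi^2z,\qquad x=\pi z,\qquad q=z+z^{-1}.$$
So $\mathcal B(\mathsf T)$ has the $\mathbb C[\pi]$-basis consisting of $1$, $\pi z^n$ and $z^n+z^{-n}$, for $n\ge1$.

Expanding in this basis, we find that $a\,z^n\otimes z^n+b\,z^{-n}\otimes z^{-n}$ lies in $\mathcal B\otimes\mathcal B$ exactly when $b\in\pi\mathbb C[\pi]$ and $a+b\in\pi^2\mathbb C[\pi]$. Write $Z=z\otimes z$ and take $W$-invariants. The coordinate ring of the source of (1.1) is
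$$\mathbb C\oplus\big(\pi\,\mathbb C[\pi,Z^{\pm1}]\big)^W .$$
Grade this ring by the degree in $\pi$. Its degree zero part is $\mathbb C$. Its degree one part has the infinite basis $\pi(Z^n-Z^{-n})$, $n\geq1$. So it is not finitely generated. ∎

## References

* [Bea] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).
* [Bel] G. Bellamy, *Coulomb branches have symplectic singularities*, Lett. Math. Phys. 113 (2023), 104.
* [BF] R. Bielawski and L. Foscolo, *Hypertoric varieties, W-Hilbert schemes, and Coulomb branches*, arXiv:2304.08125.
* [BDFRT] A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin and R. Travkin, *Coulomb branches of noncotangent type*, arXiv:2201.09475.
* [BFN] A. Braverman, M. Finkelberg and H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, Adv. Theor. Math. Phys. 22 (2018), 1071–1147.
* [CL] K. Chan and N. C. Leung, *2d mirrors in nonabelian 3d mirror symmetry*, arXiv:2408.09479.
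* [DG] R. Donagi and D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups 7 (2002).
* [GKV] V. Ginzburg, M. Kapranov and E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).
* [IMS] K. Intriligator, D. Morrison and N. Seiberg, *Five-dimensional supersymmetric gauge theories and degenerations of Calabi–Yau spaces*, Nuclear Phys. B 497 (1997).
* [Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006).
* [SSX] Y. Shen, C. Su and R. Xiong, *Quantized Coulomb branches of separated cotangent type and orthosymplectic quivers*, arXiv:2608.16091.
* [T] C. Teleman, *Coulomb branches for quaternionic representations*, arXiv:2209.01088, revised version.
* [W1] B. Webster, *On the geometry of Coulomb branches*, arXiv:2607.15177.
* [W2] B. Webster, *Koszul duality between Higgs and Coulomb categories O*, arXiv:1611.06541.
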